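\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Non-uniqueness for the multi-dimensional Burgers equation with non-negative measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one space dimension, a non-negative entropy solution of a scalar conservation law is determined by its initial trace, even when this trace is a measure (Liu \& Pierre). We prove that this is false for the multi-dimensional Burgers equation in every large enough dimension. Some non-negative measure with compact support is the datum of a continuum of non-negative entropy solutions, and each of them is a limit of Kru\v{z}kov solutions. In the plane, we give a smooth non-degenerate flux for which uniqueness fails already for the Dirac mass.
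\end{abstract}

\paragraph{Notations.} The $L^p$-norm is $\|\cdot\|_p$ and the Lebesgue measure of a set $A$ is $|A|$. Narrow convergence is tested against bounded continuous functions. Points of $\R^n$ are written $x=(x',x_n)$. A {\em profile} is a bounded, non-negative function on $\R$ with compact support. Its distribution function, $g^*(\xi)=|\{g>\xi\}|$ for $\xi>0$ and $g^*(\xi)=0$ otherwise, is a profile with the same integral. One has $\|g^*-h^*\|_1\le\|g-h\|_1$, and $g^{**}$ is the decreasing rearrangement of $g$. The moving average of $g$ is $M_\sigma g(z)=\sigma^{-1}\int_0^\sigma g(z-s)\,ds$.

\section{Introduction}

Liu \& Pierre \cite{LP} proved that a one-dimensional conservation law has at most one non-negative entropy solution whose initial datum is a given bounded measure. The sign condition is needed because of $N$-waves. Serre \cite{Ser} started the corresponding theory for
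\begin{equation}\label{eq:gen}
\partial_tu+{\rm div}_x\vec f(u)=0,\qquad x\in\R^n,\ t>0,
\end{equation}
and chiefly for its prototype, the multi-dimensional Burgers equation
\begin{equation}\label{eq:B}
\partial_tu+\partial_1\frac{u^2}2+\cdots+\partial_n\frac{u^{n+1}}{n+1}=0.
\end{equation}
He obtained the compactness of approximate solutions for data with some directional regularity, and he found obstructions for self-similar data under the assumption that the solution is unique. To our knowledge, the uniqueness of non-negative solutions with general measure data has remained open for $n\ge2$.

We call {\em solution with datum $\mu$} a non-negative function $u\in C((0,\infty);L^1(\R^n))$ which is bounded for $t\ge\tau$ whenever $\tau>0$, is an entropy solution in $\{t>0\}$, and satisfies $u(t)\to\mu$ narrowly as $t\to0+$. We show that the theorem of Liu \& Pierre does not extend to several variables.
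\begin{quote}
\begin{itemize}
\item There is an integer $n_0$ such that, for every $n\ge n_0$, the Burgers equation (\ref{eq:B}) has a continuum of solutions with one and the same compactly supported datum $\mu\ge0$. Each of them is the limit of Kru\v{z}kov solutions whose data are non-negative and tend narrowly to $\mu$. This is the main result; see Theorem \ref{th:main}.
\item For $n=2$, there is a smooth non-degenerate flux, equal to that of (\ref{eq:B}) for $u\le1$, for which the Dirac mass is the datum of a continuum of solutions; see Theorem \ref{th:plane}.
\end{itemize}
\end{quote}
Our proof gives no value for $n_0$, and the question remains open for (\ref{eq:B}) when $2\le n<n_0$.

\paragraph{The mechanism.} A thin sheet of very high density, parallel to the $x_n$-axis, spreads sideways in a very short time. Meanwhile its mass travels a finite distance in the direction $x_n$. Finely striated data therefore go through an initial layer, which replaces their vertical profile $g$ by another one, $Bg$. In high dimension there are many such maps $B$, because the flux across the sheets can be a nearly arbitrary polynomial.

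One of these maps stretches the profile and exchanges its abscissa with its ordinate. Another one corrects its shape. Their composition swaps two small intervals, in the following exact sense: an extra mass placed in either of them ends up entirely in the other. We stack infinitely many such layers, at scales that tend to zero as $t\to0+$. At $t=0$ the two intervals have merged, so the datum does not record where the extra mass is.

\paragraph{Earlier work.} The $L^1$-theory of (\ref{eq:B}) is due to Serre \& Silvestre \cite{SS}, who also observed that for $n\ge3$ the support of a bounded, compactly supported solution stays bounded in the direction $x_n$. Non-uniqueness is known in one dimension in other settings: for bounded fluxes, when the solution may keep a singular part at positive times \cite{BSTT}, and for fluxes that depend on $x$ \cite{GSV}. The idea of a cascade of rearrangements accumulating at the initial time comes from linear transport, see Aizenman \cite{Aiz} and Depauw \cite{Dep}. There the velocity field is at one's disposal. Here it is produced by the solution, and the same finite mass has to drive every step of the cascade.

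\paragraph{Plan of the article.} Section \ref{s:tools} collects known facts about entropy solutions. The short Section \ref{s:plane} contains the plane example. Section \ref{s:layer} describes the initial layers of (\ref{eq:B}). Sections \ref{s:transp} and \ref{s:shape} construct the two maps mentioned above, and Section \ref{s:main} assembles the cascade.

\section{From bounded data to measures}\label{s:tools}

Let $\vec f$ be of class $C^1$, with $\vec f(0)=0$. Kru\v{z}kov's semigroup $S_t$ preserves order and mass, contracts the $L^1$-distance and commutes with translations \cite{Kru}. For (\ref{eq:B}), $\|S_ta\|_\infty$ is bounded in terms of $t>0$ and $\|a\|_1$ only \cite{SS}.

\paragraph{Propagation.} Two bounded entropy solutions satisfy
\begin{equation}\label{eq:kato}
\partial_t(u-v)_++{\rm div}_x\big((u-v)_+\,\vec b\,\big)\le0,\qquad \vec b=\frac{\vec f(u)-\vec f(v)}{u-v}\,.
\end{equation}
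Hence, if $\alpha_j(t)\le b_j\le\beta_j(t)$ wherever $u\ne v$, then
\begin{equation}\label{eq:prop}
{\rm Supp}\,(u-v)_+(t)\subset{\rm Supp}\,(u-v)_+(s)+\prod_j\Big[\int_s^t\alpha_j,\int_s^t\beta_j\Big].
\end{equation}
The choice $v=0$ shows that the support of $u$ moves with speeds $\vec f(u)/u$. These can be much smaller than the characteristic speeds, a fact that we shall exploit.

\paragraph{Comparison with $N$-waves.} Suppose that $f_j'$ is increasing on $[0,c]$, with $f_j'(0)=0$, and put $\Lambda_j(\xi)=\xi f_j'(\xi)-f_j(\xi)$. If $0\le u(0)\le c\one_{\{0<x_j<\alpha\}}$, then
\begin{equation}\label{eq:N}
t\Lambda_j(\|u(t)\|_\infty)\le c\alpha,\qquad {\rm Supp}\,u(t)\subset\Big\{0\le x_j\le tf_j'(\xi)+\frac{c\alpha}\xi\Big\}\quad\forall\xi\in(0,c].
\end{equation}
Indeed, the one-dimensional solution with datum $c\one_{(0,\alpha)}$ consists of a centered fan, possibly a plateau, and a shock. The part of the fan below the level $\xi$ ends at $tf_j'(\xi)$ and has mass $t\Lambda_j(\xi)$.

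\begin{lemma}\label{l:weak}
Let $a_k$ converge weak-star to $a$ in $L^\infty(\R^n)$, with supports in a fixed compact set. For equation (\ref{eq:B}) and every $\tau>0$, $S_ta_k\to S_ta$ in $L^1$, uniformly for $t\ge\tau$.
\end{lemma}

\bepr
The flux is non-degenerate: for $(\zeta_0,\zeta)\ne0$, the function $\zeta_0+\zeta\cdot\vec f'$ vanishes on a null set only. For such a flux, a bounded sequence of entropy solutions is relatively compact in $L^1_{\rm loc}$ \cite{LPT}, and a bounded entropy solution in $\{t>0\}$ has a strong trace at $t=0$ \cite{Vas}. By the weak formulation, the trace of any cluster point of $S_ta_k$ is $a$. The cluster point is thus $S_ta$. Contraction gives the uniformity.
\enpr

\begin{lemma}\label{l:trace}
Assume $f_j\ge0$ on $\R_+$ for all $j$. Let $u$ have all the properties of a solution with datum $\mu$, except that $u(t)\to\mu$ is known only along a sequence $t_k\to0+$. Then $u$ is a solution with datum $\mu$, and $\vec f(u)$ is locally integrable up to $t=0$.
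\end{lemma}

\bepr
Let $\varphi\in C^1$ be bounded, with bounded non-negative partial derivatives. Then
$$\int\varphi\,u(t)\,dx-\int\varphi\,u(s)\,dx=\int_s^t\!\!\int\vec f(u)\cdot\nabla\varphi\ \ge0\qquad(0<s<t).$$
So $\int\varphi\,u(t)\to\langle\mu,\varphi\rangle$ as $t\to0+$. The choice $\varphi_0=\sum\tanh x_j$ gives the integrability. A test function $\psi$ is the difference of the two admissible functions $\psi+A\varphi_0$ and $A\varphi_0$, for $A$ large. Thus $u(t)\to\mu$ vaguely, and narrowly because the mass is constant.
\enpr

\section{The Dirac mass in the plane}\label{s:plane}

When the flux may be chosen freely, a cascade is easy to build.

\begin{thm}\label{th:plane}
There is a non-degenerate flux $\vec f\in C^\infty(\R;\R^2)$, equal to $(\frac{u^2}2,\frac{u^3}3)$ for $u\le1$, whose components are increasing and strictly convex on $\R_+$, and for which (\ref{eq:gen}) has a continuum of solutions with datum $\delta_0$.
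\end{thm}

\bepr
Put $\epsilon_k=4^{-k}$, and $j(k)=1$ or $2$ according as $k$ is even or odd. Let $\psi_k$ vanish for $u\le2^k$ and satisfy $\psi_k'(u)=\exp(-\epsilon_k/(u-2^k))$ for $u>2^k$. We take
$$\vec f(u)=\Big(\frac{u^2}2,\frac{u^3}3\Big)+\sum_{k\ge0}K_k\psi_k(u)\,\vec e_{j(k)},$$
with $K_k\ge2^k$ to be chosen. On $(2^k,2^{k+1})$, both components of $\vec f'$ are analytic and non-constant, and exactly one of them extends analytically across $2^k$. Hence $\vec f$ is non-degenerate.

Given $s\in[1,2]$, let $R_0=[0,s]\times[0,1/s]$, and let $R_{k+1}$ be the image of $R_k$ when the coordinate $x_{j(k)}$ is halved. Set
$$a_k=2^k\one_{R_k},\qquad \bar a_k=(1+\epsilon_k)2^k\one_{(1+\epsilon_k)R_k},\qquad\tau_k=20/K_k.$$
We claim that $S_{\tau_k}\bar a_{k+1}\le\bar a_k$ if $K_k$ is large enough in terms of $K_0,\dots,K_{k-1}$.

Apply (\ref{eq:N}) in the direction $j(k)$. We have $c\alpha\le7\cdot2^k$ and $\Lambda_{j(k)}((1+\epsilon_k)2^k)\ge K_k2^k/e$, which gives the bound on the height. For the support, take $\xi=2^k$ in the direction $j(k)$ and $\xi=2^{k+1}$ in the other one. In both cases $c\alpha/\xi$ is $(1+\epsilon_{k+1})^2$ times the corresponding side of $R_k$, and $f_j'(\xi)$ involves only $K_0,\dots,K_{k-1}$. Since $(1+\epsilon_{k+1})^2<1+\epsilon_k$, the claim follows, uniformly in $s$.

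Let $t_k=\sum_{l\ge k}\tau_l$ and $u_N(t)=S_{t-t_N}a_N$. For $k\le N$, both $u_N(t_k)$ and $a_k$ have unit mass and lie below $\bar a_k$. Thus $\|u_N(t_k)-a_k\|_1\le C\epsilon_k$. By contraction, $u_N$ converges as $N\to\infty$ to a function $u^s$ which obeys the same two bounds. By Lemma \ref{l:trace}, it is a solution with datum $\delta_0$. Finally, $\|u^s(t_k)-u^{s'}(t_k)\|_1$ tends to the area of the symmetric difference of the two rectangles $R_0$.
\enpr

\section{Initial layers}\label{s:layer}

From now on $S_t$ is the semigroup of (\ref{eq:B}), with $n\ge3$, and $G(\xi)=\xi^{n+1}/(n+1)$. A {\em layout} is a map $D$ which sends a profile $g$ to a datum
$$Dg(x)=\sum_{i=1}^NA_i\one_{Q_i}(x')\,g\Big(\frac{x_n-s_i}\ell\Big).$$
Here $A_i>0$, the {\em bases} $Q_i\subset\R^{n-1}$ are disjoint compact sets with negligible boundaries, the $s_i$ are the {\em shifts} and $\ell>0$ is the {\em scale}. We have $\|Dg-Dh\|_1=|D|\,\|g-h\|_1$, where $|D|=\ell\sum A_i|Q_i|$.

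Let $B$ map a set of profiles to profiles, and be Lipschitz for the $L^1$-distance. We say that $B$ is {\em realizable} if for every layout $D$, every $L^1$-compact subset ${\cal C}$ of its domain and all $\tau,\epsilon>0$, there is a layout $D'$ such that
$$\|S_\tau D'g-S_\tau DBg\|_1\le\epsilon,\qquad\forall g\in{\cal C}.$$
Compositions of realizable maps are realizable. So are pointwise limits of equi-Lipschitz sequences of realizable maps, since the convergence is uniform on ${\cal C}$.

\subsection{Thin sheets}

Let $H,w>0$ and $\kappa\in\{0,1\}$. Consider a polynomial
\begin{equation}\label{eq:P}
P(\xi)=\kappa\xi^n+\sum_{j=k}^{n-1}c_j\xi^j,\qquad1\le k\le n-2,\quad c_k>0,
\end{equation}
which is increasing on $[0,H]$. Put $\Pi(\xi)=\int_0^\xi P$ and $\Lambda=\xi P-\Pi$. For a profile $g\le H$, let $U$ be the entropy solution of the plane problem
\begin{equation}\label{eq:U}
\partial_tU+\partial_\theta\Pi(U)+\partial_zG(U)=0,\qquad U(0,\theta,z)=g(z)\one_{(0,w)}(\theta-\kappa z).
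\end{equation}
By (\ref{eq:N}), $\|U(t)\|_\infty\le Ct^{-1/(k+1)}$, and the support of $U(t)$ has width at most $C(1+t^{1/(k+1)})$ in $\theta$. In particular $\int_0^\infty\|U(t)\|_\infty^n\,dt<\infty$. So the support stays bounded in $z$, and $G(U)$ is integrable over $\{t>0\}$.

The marginal $w^{-1}\int U(t)\,d\theta$ therefore has a weak limit as $t\to\infty$. It is the image of $g$ by a translation-invariant contraction, so it is equicontinuous in $L^1$ and the limit
$$Bg=\lim_{t\to\infty}\frac1w\int_\R U(t,\theta,\cdot)\,d\theta$$
is strong. We call $B$ a {\em sheet map}. It preserves order and mass, contracts $L^1$ and does not increase the total variation. Comparison with the solution in which $g$ is replaced by a constant gives $\|Bg\|_\infty\le\|g\|_\infty$.

\begin{prop}\label{p:real}
Sheet maps and moving averages are realizable. One may take for $D'$ the scale of $D$, and bases contained in those of $D$. The shifts are unchanged for a sheet map, and they change by at most $\sigma\ell$ for $M_\sigma$.
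\end{prop}

\bepr
Consider one term $(A,Q,s)$ of $D$, and a large $\lambda$. Let $U_\lambda$ solve the equation in (\ref{eq:U}) with datum $\sum_{l\in\mathbb Z}U(0,\theta-lw\lambda,z)$. With $z=(x_n-s)/\ell$, the function
$$v_\lambda(t,x)=A\lambda\,U_\lambda\Big(\frac{(A\lambda)^nt}\ell\,,\ \kappa z+\frac1\ell\sum_{j=k}^{n-1}c_j(A\lambda)^{n-j}x_j\,,\ z\Big)$$
is an entropy solution of (\ref{eq:B}). The sum of the data $\one_Qv_\lambda(0)$ over the terms of $D$ is $D_\lambda g$, for a layout $D_\lambda$ that does not depend on $g$. Moreover $|D_\lambda|\to|D|$.

Fix $g$, and put $t_\lambda=c\lambda^{k+1-n}$ with $c>0$ small. Up to this time the translates of $U$ have disjoint supports, and $U_\lambda$ is their sum. Hence
$$\|v_\lambda(t)\|_\infty\le C\lambda\min\{1,(\lambda^nt)^{-1/(k+1)}\},\qquad t\le t_\lambda.$$
It follows that $v_\lambda(t_\lambda)$ is bounded, and so is its support in $x_n$. It is periodic in $x_k$ with a period that tends to zero, and its mean over a period tends to $A\,Bg(z)$. Furthermore, as $k+1\le n-1$,
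$$\int_0^{t_\lambda}\big(1+\|v_\lambda(t)\|_\infty^{n-1}\big)\,dt\le\frac{C\log\lambda}\lambda\longrightarrow0.$$
The solution with datum $\one_Qv_\lambda(0)$ lies below $v_\lambda$. By (\ref{eq:prop}), up to the time $t_\lambda$ it coincides with $\one_Qv_\lambda$ outside a vanishing neighbourhood of $\partial Q\times\R$. In particular the terms of $D$ do not interact. Thus $S_{t_\lambda}D_\lambda g\to DBg$ weak-star, and Lemma \ref{l:weak} gives $S_\tau D_\lambda g\to S_\tau DBg$ in $L^1$. These maps are equi-Lipschitz in $g$, so the convergence is uniform on ${\cal C}$.

The map $M_\sigma$ is a limit of averages of finitely many translations. For such an average, cut each base into thin slices separated by much thinner gaps, and assign the translations to the slices cyclically. Lemma \ref{l:weak} applies again.
\enpr

\subsection{One-dimensional conservation laws as initial layers}

For $\phi\in C^1([0,\frac32])$, let $\Sigma_\phi$ be the time-one map of
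\begin{equation}\label{eq:1d}
\partial_tu+\partial_z\phi(u)=0,
\end{equation}
acting on profiles $g\le\frac32$. To a polynomial $q$, positive on $[\frac23,\infty)$, we associate the flux
$$\phi_q(c)=c^2\int_0^c\frac{d\xi}{q(1/\xi)}\,.$$
It is important that this flux does not depend on $n$.

\begin{prop}\label{p:1d}
For $n$ large enough, depending on $q$, the map $\Sigma_{\phi_q}$ is realizable, with the same scale and shifts and with smaller bases.
\end{prop}

\bepr
Let $\kappa=0$, $H=\frac32$, and
$$\Lambda(\xi)=\frac n{2(n+1)}\,\xi^{n-1}q(1/\xi),\qquad P(\xi)=\int_0^\xi\frac{\Lambda'(s)}s\,ds.$$
Since $sq'(s)/q(s)$ is bounded on $[\frac23,\infty)$, $\Lambda'$ is positive on $(0,H]$ for large $n$. Then $P$ is of the form (\ref{eq:P}), and $\xi P-\Pi=\Lambda$.

Let $U^c(t,\theta)$ be the solution with datum $c\one_{(0,w)}(\theta)$. The level $\xi$ is present in its fan until the time $t_\xi=cw/\Lambda(\xi)$, and its plateau has length $w(1-t/t_c)_+$. An integration by parts gives
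\begin{align*}
\frac1{w^2}\iint G(U^c)\,d\theta\,dt&=\frac{c^2}2\int_0^c\frac{G\Lambda'}{\xi\Lambda^2}\,d\xi+\frac{cG(c)}{2\Lambda(c)}\\
&=\frac{c^2}2\int_0^c\frac{(G/\xi)'}\Lambda\,d\xi=\phi_q(c).
\end{align*}

Write $B_w$ for the sheet map, and let $g$ have bounded variation. The number $r=w^{-1}\int_0^\infty\|U^H(t)\|^n_\infty\,dt$ does not depend on $w$. Let $g_-(z)$ and $g_+(z)$ be the infimum and supremum of $g$ over $[z-2rw,z+2rw]$, so that $\|g_+-g_-\|_1\le Cw\,TV(g)$. By (\ref{eq:prop}),
$$U^{g_-(z)}\le U(\cdot,\cdot,z)\le U^{g_+(z)}.$$
This gives first $\|B_wg-g\|_1\le Cw\,TV(g)$. Next, we apply (\ref{eq:kato}) to $U$ and $U^c$ in both orders, and integrate in $(t,\theta)$. Since $\phi_q$ is increasing, we obtain
$$|B_wg-c|-|g-c|+w\,\partial_z\big\{{\rm sgn}(g-c)(\phi_q(g)-\phi_q(c))+e\big\}\le0,$$
where $|e|\le\phi_q(g_+)-\phi_q(g_-)$, hence $\|e\|_1\le Cw\,TV(g)$.

We conclude as for monotone schemes \cite{CM}. The functions $B_w^{\lfloor t/w\rfloor}g$ are bounded in $BV$, uniformly as $w\to0$. Summing the inequalities above, we see that their cluster points are entropy solutions of (\ref{eq:1d}) with datum $g$. Thus $B_{1/N}^Ng\to\Sigma_{\phi_q}g$. By contraction this extends to every profile $g\le\frac32$, and Proposition \ref{p:real} applies.
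\enpr

\begin{lemma}\label{l:dense}
Let $\phi(c)=c^2\int_0^c\beta$, with $\beta$ continuous and positive on $[0,\frac32]$. Then $\phi$ is a $C^1$-limit of fluxes $\phi_q$.
\end{lemma}

\bepr
Approximate $1/\beta(1/s)$ uniformly on $[\frac23,3R]$ by a polynomial, and add $(s/2R)^N$ with $N$ large. The resulting $q$ is close to $1/\beta(1/s)$ on $[\frac23,R]$, and is bounded below on $[\frac23,\infty)$ by a positive constant independent of $R$. As $R\to\infty$, $1/q(1/\xi)$ thus tends to $\beta$ boundedly, and uniformly away from $0$. This implies $\phi_q'\to\phi'$ uniformly.
\enpr

\section{Transposition of a profile}\label{s:transp}

We now choose $\kappa=1$ and
$$P(\xi)=\xi^{n-2m}(\xi^2-\xi+1)^m=\xi^nr(\xi)^m,\qquad r(\xi)=1-\frac1\xi+\frac1{\xi^2}\,,\quad m=\lfloor n/3\rfloor.$$
For large $n$, the velocity $(P(\xi),\xi^n)$ is nearly vertical when $\xi>1$ and nearly horizontal when $\xi<1$. A dense sheet first expands vertically and fills the region under a graph. It is then swept horizontally, and only the lengths of the horizontal sections remain.

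Given $L\ge2$, we take $w=1/L$ and $H=L^2$, and we define for profiles $g\le1$
$${\cal T}g(z)=\frac1L\,B(L^2g)(Lz).$$
This is a contraction of $L^1$ which preserves order and mass. By Proposition \ref{p:real} it is realizable, {\em the scale being divided by $L$}. Let ${\cal L}_K$ be the set of $K$-Lipschitz profiles $g\le1$ supported in $[-1,2]$.

\begin{prop}\label{p:transp}
For $K\ge1$ there is a constant $C=C(K)$ such that the following holds when $L\ge C$ and $n$ is large enough, depending on $K$ and $L$.
\begin{enumerate}
\item[{\rm(i)}] If $g\in{\cal L}_K$, then $\|{\cal T}g-g^*\|_1\le C/L$ and ${\rm Supp}\,{\cal T}g\subset[-C/L,\|g\|_\infty+C/L]$.
\item[{\rm(ii)}] Let $g,h\in{\cal L}_K$ coincide outside $[p,p']$. Assume that $g,h\ge\alpha\ge\frac12$ on $[p,p']$ and that $g,h\le\beta$ on $[p,\infty)$. Then ${\cal T}g={\cal T}h$ outside $[\alpha-C/L,\beta+C/L]$.
\end{enumerate}
\end{prop}

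Since $n$ will be fixed, an error in (ii), however small, would be repeated infinitely often in the cascade. This is why we need an exact equality there.

\bigskip

\bepr
Constants $C_L$ may depend on $K$ and $L$ but not on $n$. The symbol $o(1)$ refers to $n\to\infty$ and is uniform in $g,h$. Let $U,V$ solve (\ref{eq:U}) for the profiles $L^2g,L^2h$, so that ${\cal T}g(z)=\lim_{t\to\infty}\int U(t,\theta,Lz)\,d\theta$.

\paragraph{Step 1: three periods of time.} We have
$$\frac{\xi P'}P\ge m\,\frac{3\xi^2-2\xi+1}{\xi^2-\xi+1}\ge\frac m2\,,$$
so $P$ is increasing. Also $r(\xi)\ge1/\xi$ for all $\xi>0$, and $r(\xi)\le\xi^{-1/H^2}$ on $[1,H]$. With $\nu=1/(4H^2)$, we infer
\begin{equation}\label{eq:Pb}
\Pi\le\frac2m\,\xi P,\qquad\Lambda\ge\frac12\,\xi P\ge\frac12\,\xi^{n-m+1},\qquad P\le\xi^{n(1-\nu)}\ \hbox{ on }[1,H].
\end{equation}
By (\ref{eq:N}), $N(t)=\|U(t)\|_\infty$ satisfies $tN^{n+1}\le C_L$ and $t\Lambda(N)\le C_L$. For $t\le n$ this gives $N^n\le C_L/t$. It also gives $P(N)\le C_L/t$, using $P(\frac12)\le1/n$ when $N\le\frac12$. Therefore
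\begin{align}
P(U)&\le(C_L/t)^{1-\nu}&&(t\le1/n),\label{eq:t1}\\
\Pi(U)/U+G(U)/U&\le C_L/(nt)&&(1/n\le t\le n),\label{eq:t2}\\
U^n&\le(C_L/t)^{5/4}&&(t\ge n).\label{eq:t3}
\end{align}
The integral of each right-hand side over its period is $o(1)$. By (\ref{eq:prop}), differences of solutions hardly move in $\theta$ during the first period, supports of solutions hardly move at all during the second, and differences hardly move in $z$ during the third.

\paragraph{Step 2: plane waves.} Put $\zeta=z-\theta+w$, so that the sheet is $\{0<\zeta<w\}$. Solutions that depend on $(t,\zeta)$ only obey a one-dimensional law with flux $\Theta=G-\Pi$. Its derivative $\Theta'=\xi^n(1-r^m)$ takes values in $[-1,0]$ on $[0,1]$. It increases from $0$ on $[1,H]$: on $[1,2]$ because $r$ decreases, and on $[2,H]$ because $r\le r(H)<1$ and $n$ is large.

Let $R$ solve the Riemann problem with states $0$ and $H$. It vanishes for $\zeta<-t$ and is at most $1$ for $\zeta<0$. For $\zeta>0$ it is at least $1$, and $\Theta'(R)=\zeta/t$ until the level $H$ is reached. By (\ref{eq:Pb}), $R^n-R^{n(1-\nu)}\le\zeta/t$ there, whence
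\begin{equation}\label{eq:R}
R^n\le C_L/t\qquad(\zeta\le L,\ t\le1/n).
\end{equation}

For $c\in[2,H]$ and $t\le1/n$, the solution with datum $c\one_{(0,w)}(\zeta)$ is
$$W_c=\min\{R,c\}\,\one_{\{\zeta<X_c(t)\}},$$
where $X_c$ is the Rankine--Hugoniot curve issued from $w$. Let us check that this shock is admissible. As long as $X_c\ge w$, its left state satisfies $\xi^n\ge\min\{2^n,nw\}$, so that $\Theta(\xi)>0$ by (\ref{eq:Pb}) for large $n$. Thus $X_c$ increases. Moreover $\Theta$, which is non-positive on $[0,1]$ and convex on $[1,\xi]$, lies below its chord over $[0,\xi]$, as required.

Conservation of mass gives $X_c\le cw\le L$. By (\ref{eq:R}), $W_c$ satisfies (\ref{eq:t1}) too, and at the time $t=1/n$ we have
\begin{equation}\label{eq:W}
W_c=R\,\one_{\{\zeta<X_c\}}\le1+o(1),\qquad X_c=cw+o(1).
\end{equation}

\paragraph{Step 3: proof of (i).} By (\ref{eq:t1}), the values of $U(1/n,\theta,\cdot)$ depend only on those of $g$ within distance $2w$ of $\theta$. More precisely, (\ref{eq:prop}) gives $U\le W_c$ there, with $c=\min\{H,L^2(g(\theta)+2Kw)\}$. Hence
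\begin{equation}\label{eq:up}
U(1/n)\le(1+o(1))\,\one_{\{-1\le\theta\le3,\ -1\le z\le Lg(\theta)+C\}}.
\end{equation}
The functions $U(1/n)$ and $\one_{\{0<z<Lg(\theta)\}}$ have the same mass, so their $L^1$-distance is at most $C$. Therefore $\int U(1/n,\theta,Lz)\,d\theta$ is within $C/L$ of $g^*$.

By (\ref{eq:t2}) and (\ref{eq:t3}), the integral of $G(U)$ over $\{t>1/n\}$ is $o(1)$. The difference between the marginals at the times $1/n$ and $\infty$ thus has a primitive which is $o(1)$ in $L^1$. Its total variation is at most $C_L$, so this difference is itself $o(1)$ in $L^1$. The bound on the support follows from (\ref{eq:up}), (\ref{eq:t2}) and (\ref{eq:t3}).

\paragraph{Step 4: proof of (ii).} At the time $1/n$, $U-V$ is supported in $\{p\le\theta\le p'+2w\}$. In this strip both $U$ and $V$ lie between $W_c$ and $W_H$, where $c=L^2(\alpha-2Kw)\ge2$. By (\ref{eq:W}), these two barriers {\em coincide} for $\zeta<X_c$. Hence $U-V$ is supported in the quadrant
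$$\{\theta\ge p,\ z\ge L\alpha-C\}.$$
It remains so at all later times, because both characteristic speeds are non-negative.

By (\ref{eq:up}) and (\ref{eq:t2}), the parts of the supports of $U(n)$ and $V(n)$ that lie in $\{\theta\ge p\}$ are contained in $\{z\le L\beta+C\}$. So $U(n)-V(n)$ is supported in $\{L\alpha-C\le z\le L\beta+C\}$. By (\ref{eq:t3}), this strip widens by $o(1)$ afterwards.
\enpr

\section{Restoring the shape}\label{s:shape}

Transposition turns levels into positions, and the new profile turns positions into levels. We want a profile for which this correspondence has an attracting cycle of length two. We also need a way to come back to this profile in spite of the errors in Proposition \ref{p:transp}. Nothing in this section depends on $n$.

\subsection{The reference profile}

Let $\omega>0$ be small and $\gamma=1+\omega^{3/2}$. On $\R_+$, put $F_0(z)=\sqrt{(1-z^2)_+}$ and $F_1(z)=\gamma F_0(\gamma z)$. Let $z_0$ be the fixed point of $F_1$. As $\omega\to0$, we have $z_0\to1/\sqrt2$ and $F_1'(z_0)\to-1$. Set
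$$z_1=z_0-4\omega,\qquad z_2=z_0+4\omega,\qquad I_i(r)=[z_i-r\omega,z_i+r\omega].$$
Throughout, $\{i,j\}=\{1,2\}$. We choose a profile $\bar F$, zero on $(-\infty,0)$, continuous and non-increasing on $\R_+$, such that
\begin{itemize}
\item $\bar F=F_1$ on $\R_+\setminus[z_0-9\omega,z_0+9\omega]$,
\item $\bar F(z)=z_j-(z-z_i)/16$ on $I_i(2)$,
\item $\bar F$ is constant on each component of $I_i(3)\setminus I_i(2)$.
\end{itemize}
The function $\bar E(\xi)=\int_0^\xi(\bar F-\bar F^*)$ is positive on $(0,\gamma)$. Indeed, outside $[z_0-10\omega,z_0+10\omega]$ it equals
$$\int_0^\xi(F_1-F_1^*)=\int_{\xi/\gamma}^{\gamma\xi}F_0.$$
Inside, it differs by $O(\omega^2)$ from this integral, which is of the exact order $\omega^{3/2}$.

On $[0,\frac32]$, let $\bar Z$ be the continuous function with $\bar Z(0)=\gamma$, whose slope is $-1/16$ on $I_1(2)\cup I_2(2)$ and $0$ elsewhere. Then $\bar Y=\bar Z-\bar F$ is non-decreasing, vanishes at $0$ and is constant on each $I_i(3)$. Let $\bar W$ be the profile whose superlevel sets are
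$$\{\bar W>\xi\}=(\bar Y(\xi),\bar Z(\xi)).$$
It satisfies $\bar W^*=\bar F$ and $\|\bar W\|_\infty=1/\gamma$.

Next we take $\eta_0\in(0,\omega^2)$. We choose $\sigma\le\omega/1000$ such that $\|M_\sigma\bar W-\bar W\|_1\le\eta_0/2$, and we put $K=3/(2\sigma)$. Let ${\cal F}$ be the set of profiles $F\le1.49$, supported in $[0,1]$ and non-increasing there, such that
$$\int F=\int\bar F,\qquad\|F-\bar F\|_1\le\eta_0,\qquad F^*\hbox{ is $K$-Lipschitz on }(0,\infty).$$
This set is compact in $L^1$, and it contains $(M_\sigma\bar W)^*$.

If $\eta_0$ is small enough in terms of $\omega$, every $F\in{\cal F}$ satisfies
\begin{gather}
E(\xi):=\int_0^\xi(\bar F-F^*)\ge0,\qquad E(\tfrac32)=0,\label{eq:E}\\
F^*(z_j+\tfrac\omega2)\le z_i-2\omega,\qquad F^*(z_j-\tfrac\omega2)\ge z_i+2\omega.\label{eq:win}
\end{gather}
For (\ref{eq:E}), use $F^*\le1\le\bar F$ near $0$, the identity $E=\int_\xi^\infty F^*$ for $\xi\ge1/\gamma$, and $|E-\bar E|\le\eta_0$ in between. For (\ref{eq:win}), observe that $\bar F^*$ satisfies the same inequalities with $\frac\omega4$ and $3\omega$ in place of $\frac\omega2$ and $2\omega$, and that $F^*$ is monotone and close to $\bar F^*$ in $L^1$.

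\subsection{A flux adapted to the profile}

Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $I_1(2)\cup I_2(2)$, supported in $I_1(3)\cup I_2(3)$, and such that $|\chi'|\le2/\omega$. To $F\in{\cal F}$ we associate the $C^1$ flux
$$\phi(\xi)=\int_0^\xi\bar Y+\chi(\xi)E(\xi),\qquad0\le\xi\le\tfrac32.$$
On the support of $\chi$ we have $E=O(\omega^{3/2})$ and, by monotonicity, $\bar F-F^*=O(\omega)$. Hence $\phi'\to1-F_0$ uniformly as $\omega\to0$, uniformly in $F$.

For the limit flux, $\xi\phi'-2\phi$ is positive on $(0,1]$ by the strict convexity of $1-F_0$, and it equals $\frac\pi2-\xi$ on $[1,\frac32]$. On $[0,\frac12]$, our $\phi'=\gamma-F_1$ is a power series in $\xi^2$ with positive coefficients and no constant term. We may therefore fix $\omega$ so small that $(\phi/\xi^2)'$ is continuous and positive on $[0,\frac32]$, which allows us to use Lemma \ref{l:dense}. Since $\frac23\int_0^{3/2}(1-F_0)=1-\frac\pi6<0.478$, we may also require
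\begin{equation}\label{eq:speed}
0\le\phi(\xi)/\xi\le0.478.
\end{equation}
The parameters $\omega,\eta_0,\sigma,K$ are now fixed.

\begin{lemma}\label{l:hopf}
The solution $u_F$ of (\ref{eq:1d}) with datum $F$ satisfies $u_F(1)=\bar W$. For $0<t\le1$ and $\xi$ interior to $I_1(2)\cup I_2(2)$, the set $\{u_F(t)>\xi\}$ is an interval with right endpoint
$$Z_t(\xi)=(1-t)F^*(\xi)+t\bar Z(\xi)=F^*(\xi)+t\phi'(\xi).$$
\end{lemma}

\bepr
Let $u_-$ solve the Riemann problem with states $0$ and $\frac32$. The convex envelope of $\phi$ is $\int_0^\xi\bar Y$, because $\chi E\ge0$ is supported where $\bar Y$ is locally constant. Hence $\{u_-(t)>\xi\}=(t\bar Y(\xi),\infty)$.

Let $u_+$ be the solution whose datum is $\frac32$ for $z<0$ and $F$ for $z>0$. This datum is non-increasing. By Hopf's formula for its primitive \cite{BE}, $\{u_+(t)>\xi\}$ is a half-line whose endpoint is the derivative at $\xi$ of the concave envelope, over $[0,\frac32]$, of
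$$\int_0^\xi F^*+t\phi(\xi)=\int_0^\xi\big((1-t)F^*+t\bar Z\big)-t(1-\chi)E(\xi).$$
The integral on the right is concave, so it lies above the envelope. They agree on $I_1(2)\cup I_2(2)$ and at the points $0$ and $\frac32$. This gives the endpoint $Z_t(\xi)$. It also shows that all the endpoints are at least $t\bar Z(\frac32)=t\bar Y(\frac32)$. For $t=1$ the envelope is $\int_0^\xi\bar Z$, which is affine on the three remaining intervals.

Thus $u_-=\frac32$ to the right of the line $z=t\bar Y(\frac32)$, and $u_+=\frac32$ to its left. After a small translation of $u_+$ to the right, the two solutions can be glued along a strip where both are constant. Letting the translation tend to zero, we find $u_F=\min\{u_-,u_+\}$ for $t\le1$.
\enpr

\begin{prop}\label{p:shape}
For each $F\in{\cal F}$ there are $\eta,\rho>0$ and a polynomial $q$, positive on $[\frac23,\infty)$, with the following properties. The map ${\cal N}=M_\sigma\Sigma_{\phi_q}M_\rho$ is defined on the set ${\cal U}$ of profiles $g$ such that ${\rm Supp}\,g\subset[-\eta,1]$ and $\|g-F\|_1\le\eta$. Moreover:
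\begin{enumerate}
\item[{\rm(a)}] If $g\in{\cal U}$, then ${\cal N}g\in{\cal L}_K$, ${\cal N}g\le\gamma^{-1/2}$, $|{\rm Supp}\,{\cal N}g|\le1.49$ and $\|{\cal N}g-\bar W\|_1\le\eta_0$.
\item[{\rm(b)}] If $g,h\in{\cal U}$ coincide outside $I_i(1)$, then ${\cal N}g$ and ${\cal N}h$ satisfy the hypotheses of Proposition \ref{p:transp}{\rm(ii)} with $[\alpha,\beta]=I_j(\frac78)$.
\end{enumerate}
\end{prop}

\bepr
We let $\rho\to0$ along a sequence, with $\eta=\rho^2$ and $\phi_q\to\phi$ in $C^1$, and we show that the conclusions eventually hold. For $g\in{\cal U}$ we have
$$(M_\rho F-\rho)_+\le M_\rho g\le M_\rho F+\rho\one_{[-1,2]}\le\tfrac32.$$
Both barriers are unimodal (first non-decreasing, then non-increasing), and they tend to $F$ in $L^1$.

We use two consequences of front tracking \cite{HR}. The solution of (\ref{eq:1d}) with $BV$ data depends continuously, in $C([0,1];L^1)$, on the datum in $L^1$ and on the flux in the Lipschitz norm. Also, unimodality is preserved, because each interaction is resolved by a monotone Riemann solution. So the solution $u$ with flux $\phi_q$ and datum $M_\rho g$ lies between two unimodal solutions that do not depend on $g$ and tend to $u_F$ in $C([0,1];L^1)$.

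In particular ${\cal N}g\to M_\sigma\bar W$, both in $L^1$ and uniformly. By (\ref{eq:speed}) and (\ref{eq:prop}), ${\cal N}g$ is eventually supported in $[-\eta,1.48+\rho+\sigma]$. This proves (a).

Turning to (b), let $v$ be the solution associated with $h$. Consider the Lipschitz curves
$$\Gamma_\pm(t)=Z_t(\xi_\pm(t)),\qquad\xi_\pm(t)=z_j\pm\frac{(2+t)\omega}4\,.$$
The curve $\Gamma_+$ lies to the left of $\Gamma_-$. Since $\partial_\xi Z_t\le-t/16$ on $I_j(2)$,
\begin{equation}\label{eq:in}
\dot\Gamma_+\le\phi'(\xi_+)-\frac{\omega t}{64}\,,\qquad\dot\Gamma_-\ge\phi'(\xi_-)+\frac{\omega t}{64}\,.
\end{equation}
By (\ref{eq:win}), $u-v$ is initially supported between the two curves, at a distance at least $\omega-\rho$ from them. By finite speed, this distance remains larger than $\omega/2$ up to a time $t_0>0$ independent of $\rho$.

Near the compact set $\Omega=\{(t,Z_t(\xi)):t_0\le t\le1,\ \xi\in I_j(1)\}$, the function $u_F$ is continuous, and strictly decreasing in $z$. A unimodal function that is $L^1$-close to $u_F(t)$ must be non-increasing there, and hence uniformly close to $u_F(t)$. So $u$ and $v$ tend to $u_F$ uniformly on $\Omega$.

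By (\ref{eq:in}), for $t\ge t_0$ the velocity $b$ in (\ref{eq:kato}) eventually satisfies $b>\dot\Gamma_+$ in a thin strip around $\Gamma_+$, and $b<\dot\Gamma_-$ in a thin strip around $\Gamma_-$. Test (\ref{eq:kato}) with monotone cut-off functions of $z-\Gamma_\pm(t)$, equal to $1$ on the outer side and varying inside these strips. The corresponding integrals of $|u-v|$ do not increase, and they vanish at $t_0$. Therefore ${\cal N}g={\cal N}h$ outside
$$[p,p']=\big[\bar Z(z_j+\tfrac34\omega),\ \bar Z(z_j-\tfrac34\omega)+\sigma\big].$$
Near this interval $\bar W$ is affine with slope $-16$. So $|M_\sigma\bar W-z_j|\le\frac34\omega+8\sigma<\frac78\omega$ on $[p,p']$, and $M_\sigma\bar W$ is non-increasing on $[p,\infty)$. The uniform convergence of ${\cal N}g$ and ${\cal N}h$ to $M_\sigma\bar W$ completes the proof.
\enpr

\section{Non-uniqueness for the Burgers equation}\label{s:main}

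\begin{thm}\label{th:main}
There is an integer $n_0$ such that the following holds for every $n\ge n_0$. There exist a non-negative bounded measure $\mu$ on $\R^n$ with compact support, a constant $c>0$, and solutions $u^s$, $0\le s\le1$, of (\ref{eq:B}) with datum $\mu$, such that
$$\lim_{t\to0+}\|u^s(t)-u^{s'}(t)\|_1=c\,|s-s'|.$$
For each $s$ there are non-negative data $a_k^s\in L^\infty(\R^n)$, supported in a fixed compact set, which tend narrowly to $\mu$ and satisfy $S_ta_k^s\to u^s(t)$ in $L^1$ for every $t>0$.
\end{thm}

\paragraph{Comments.}
\begin{enumerate}
\item By Lemma \ref{l:trace}, the fluxes of $u^s$ are locally integrable up to $t=0$. The initial condition therefore holds in the usual integral sense as well.
\item It is natural, as in \cite{Ser}, to retain only those solutions that are limits of Kru\v{z}kov solutions with approximate data. The theorem shows that this requirement does not restore uniqueness.
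\item The large dimension is used in Propositions \ref{p:1d} and \ref{p:transp}, and nowhere else.
\end{enumerate}

\bepr

\paragraph{Choice of the constants.} By compactness, there are finitely many $F_l\in{\cal F}$, with associated $\eta_l,\rho_l,q_l,{\cal U}_l,{\cal N}_l$ from Proposition \ref{p:shape}, such that the balls with centers $F_l$ and radii $\eta_l/3$ cover ${\cal F}$. Let $\delta=\min\eta_l/3$. With the constant $C$ of Proposition \ref{p:transp}, choose $L\ge\max\{2,C\}$ such that
$$C/L\le\min\{\delta,\ \omega/8,\ 1-\gamma^{-1/2}\}.$$
Finally, choose $n_0$ so that, for $n\ge n_0$, Proposition \ref{p:transp} applies to $K,L$ and Proposition \ref{p:1d} applies to every $q_l$.

The maps ${\cal R}_l={\cal T}{\cal N}_l$ preserve order and mass, contract $L^1$, and are realizable. A realization of ${\cal R}_l$ divides the scale $\ell$ by $L$, shrinks the bases, and changes the shifts by $O(\ell)$.

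\paragraph{An invariant class.} We call {\em state} a profile $g$ together with a family of profiles $(g^s)_{0\le s\le1}$, all supported in $[-\delta,1]$, such that
\begin{itemize}
\item $\int g=\int\bar F$ and ${\rm dist}_{L^1}(g,{\cal F})\le\delta$,
\item $g^s\ge g$, $\int(g^s-g)=\delta$ and $\|g^s-g^{s'}\|_1\le2\delta|s-s'|$,
\item one of the functions $g^0-g$, $g^1-g$ is supported in $I_1(1)$, and the other in $I_2(1)$.
\end{itemize}
In a state, $\|g^0-g^1\|_1=2\delta$. The triangle inequality then forces
\begin{equation}\label{eq:dist}
\|g^s-g^{s'}\|_1=2\delta|s-s'|.
\end{equation}
States exist: take $g\in{\cal F}$ and $g^s=g+\frac\delta{2\omega}\big((1-s)\one_{I_1(1)}+s\one_{I_2(1)}\big)$.

Every state is contained in some ${\cal U}_l$, and we claim that its image under ${\cal R}_l$ is a state. Rearrangement does not increase the Lipschitz constant, so property (a) and $\bar W^*=\bar F$ give $({\cal N}_lg)^*\in{\cal F}$. Proposition \ref{p:transp}(i) then yields the first condition, as well as the condition on the supports. The second condition is preserved because ${\cal R}_l$ is a monotone, conservative contraction. The third follows from (b) and Proposition \ref{p:transp}(ii), the two intervals being exchanged.

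We may thus iterate indefinitely. The images of the maps ${\cal R}_l$ are bounded in $BV$ and supported in $[-\delta,1]$, the families are equi-Lipschitz in $s$, and $l$ takes finitely many values. Number an orbit of length $N$ backwards from its last term, and let $N\to\infty$. By the Arzel\`a--Ascoli theorem and a diagonal extraction, we obtain states $(g_k,g_k^s)_{k\ge0}$ and indices $l_k$ such that
$$g_k^s={\cal R}_{l_k}\,g_{k+1}^s,\qquad k\ge0,\quad0\le s\le1.$$

\paragraph{The cascade.} Let $D_0$ be a layout with $|D_0|=1$, and let $\epsilon_k=2^{-k-2}\int\bar F$. Suppose that $D_k$ is constructed, and put $a_k^s=D_kg_k^s$. This family is compact in $L^1$. We may therefore choose $\tau_k\le2^{-k}$, smaller than the previous times, and then a layout $D_{k+1}$ realizing ${\cal R}_{l_k}$, such that for all $s$
$$\|S_{\tau_k}a_k^s-a_k^s\|_1\le\epsilon_k,\qquad\|S_{\tau_k}a_{k+1}^s-S_{\tau_k}a_k^s\|_1\le\epsilon_k.$$
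The mass of $a_k^s$ is $|D_k|(\delta+\int\bar F)$. It changes by at most $\epsilon_k$ at each step, so $|D_k|$ has a limit $d>0$.

By contraction, $S_ta_k^s$ is a Cauchy sequence in $L^1$, uniformly for $t\ge\tau>0$. By \cite{SS} it is also uniformly bounded there. Its limit $u^s$ is thus a non-negative entropy solution in $\{t>0\}$, continuous in $L^1$ and bounded for $t\ge\tau$. It satisfies
\begin{equation}\label{eq:close}
\|u^s(\tau_k)-a_k^s\|_1\le3\epsilon_k.
\end{equation}

The scales $\ell_k=L^{-k}\ell_0$ are summable and the bases are nested. So the $a_k^s$ are supported in a fixed compact set, and a subsequence of $a_k^0$ tends narrowly to some measure $\mu\ge0$. The profiles $g_k^s$ and $g_k^0$ have the same mass and are supported in $[-\delta,1]$. Hence, for every Lipschitz function $\varphi$,
$$\Big|\int\varphi\,(a_k^s-a_k^0)\,dx\Big|\le C\ell_k\,{\rm Lip}\,\varphi\longrightarrow0.$$
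By (\ref{eq:close}) and Lemma \ref{l:trace}, every $u^s$ is a solution with datum $\mu$. Using (\ref{eq:close}) again, the whole sequence $a_k^s$ tends to $\mu$.

Finally, $\|u^s(t)-u^{s'}(t)\|_1$ is monotone in $t$. By (\ref{eq:close}) and (\ref{eq:dist}), its limit as $t\to0+$ is $2\delta d\,|s-s'|$.
\enpr

\end{document}
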